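# A short proof that combinatorial quantization gives Lyubashenko's mapping class group representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a finite-dimensional factorizable ribbon Hopf algebra. Faitg proved that the graph algebra $\mathcal L_{g,0}(H)$ yields projective representations of the mapping class groups of the genus $g$ surfaces with one or no boundary component, and that these are Lyubashenko's representations. We give a short, complete proof that includes the explicit intertwiner. It uses no skein theory, no TQFT, no presentation of the mapping class group and no identities for integrals.

## 1. Introduction

**Known results.** Graph algebras were introduced by Alekseev, Grosse and Schomerus [A, AGS] and by Buffenoir and Roche [BR]. Alekseev and Schomerus [AS] derived mapping class group representations from them in the semisimple case. Lyubashenko [L] constructed representations categorically, without assuming semisimplicity.

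The main theorem of Faitg's thesis ([F1, Theorems 5.3.19 and 5.4.4], also [F2]) extends the first construction to non-semisimple $H$ and identifies it with the second. His proof has four stages:

1. identify $\mathcal L_{g,0}(H)$ with a matrix algebra, through the Heisenberg double and the Alekseev isomorphism;
2. check that the lifted Dehn twists preserve its defining relations;
3. close the surface using Wajnryb's presentation;
4. compute the twists with integrals and compare them with Lyubashenko's.

The simplest later proof I know is in [F3]. It replaces stage 2 by the isomorphism with the stated skein algebra [BFR, Theorem 6.5]. It still uses the matrix algebra theorem, Wajnryb's presentation and a separate comparison of formulas. Moulai [M] adds marked points, using Gervais's presentation and the Birman sequence. Woike [W] extends the picture to modular categories using factorization homology and modular functors. Three-dimensional approaches are in [DGGPR, CF].

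**What is new.** The theorem is Faitg's; the new contribution is the proof. We start from Lyubashenko's operators and write the holonomy matrices directly on his vector space, so stage 4 reduces to a few lines. One calculation (Lemma 3) shows how the twist about any interval of holes in a disc conjugates the holonomies. This calculation also gives:

- the boundary holonomy;
- the exchange relation within a handle;
- through that relation, the action of the remaining twists;
- the twists needed to close the surface.

The relations of the mapping class group then hold automatically. In particular, the existence of Lyubashenko's representations is reproved here, not assumed.

**Credit and inputs.** Deducing a projective representation from a scalar commutant is the classical argument for the Weil representation, used in this subject in [R, AS]. The framed fundamental group is from [F1], and the conjugation that passes from genus one to genus $g$ is from [A]. The operator $T$ below is the inverse of the standard half-braiding of the coend. The Birman sequence is used to close the surface in [LMSS, M].

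We take only definitions from [F1]. The external inputs are the basic identities of ribbon Hopf algebras [K] and the textbook surface topology stated in §2.3.

## 2. Definitions and statement

### 2.1 Notation

Let $(H,R,v)$ be a finite-dimensional ribbon Hopf algebra over any field. We omit summation signs and write $\Delta h=h'\otimes h''$ and $R=R^1\otimes R^2$. Put
$$M=(R^2\otimes R^1)R=M^1\otimes M^2,\qquad \theta=v^{-1}.$$
The element $\theta$ is central, $S\theta=\theta$, $\varepsilon(\theta)=1$ and $\Delta\theta=(\theta\otimes\theta)M$. Also $R^{-1}=(S\otimes\mathrm{id})R=(\mathrm{id}\otimes S^{-1})R$.

We assume that $H$ is *factorizable*: the tensor $M$ is nondegenerate. Equivalently,
$$\chi:H^*\to H,\qquad \chi(\varphi)=\varphi(M^1)M^2$$
is bijective.

A *slot* is a representation $h\mapsto h_s$ of $H$ on the space under consideration. For a word $P$ in distinct commuting slots, $h_P$ is the action of the iterated coproduct. Thus $h_{PQ}=h'_Ph''_Q$ and $h_\varnothing=\varepsilon(h)$. For disjoint words put
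$$R_{P,Q}=R^1_PR^2_Q,\qquad M_{P,Q}=R_{Q,P}R_{P,Q}=M^1_PM^2_Q .$$
The axioms read
$$R_{PQ,E}=R_{P,E}R_{Q,E},\qquad R_{E,PQ}=R_{E,Q}R_{E,P},\qquad \theta_{PQ}=\theta_P\theta_QM_{P,Q},\tag{1}$$
$$R_{P,Q}\,h_{\cdots PQ\cdots}=h_{\cdots QP\cdots}\,R_{P,Q}.\tag{2}$$
In particular $M_{P,Q}$ commutes with all $h_{PQ}$.

Let $Y$ be any operator commuting with all $h_{PQ}$. Inserting $h'''_QS(h'''')_Q$ on the right of the left-hand side gives
$$S(h')_P\,Y\,h''_P=h'_Q\,Y\,S(h'')_Q.\tag{3}$$
If $Y$ also commutes with all $h_E$, then it commutes with $R_{PQ,E}$ and $R_{E,PQ}$. By (1), this says
$$R_{P,E}^{-1}YR_{P,E}=R_{Q,E}YR_{Q,E}^{-1},\qquad R_{E,Q}^{-1}YR_{E,Q}=R_{E,P}YR_{E,P}^{-1}.\tag{4}$$

A *matrix* over an algebra $\mathcal A$ is an element $U\in H\otimes\mathcal A$. Its *coefficients* are the elements $(\varphi\otimes\mathrm{id})U$ with $\varphi\in H^*$. The factor $H$, acting on itself by left multiplication, is the slot $0$. In $H\otimes H\otimes\mathcal A$ the two factors $H$ are the slots $x,y$. We write $U_x,U_y$ for the two copies of $U$, and $U_{xy}=(\Delta\otimes\mathrm{id})U$.

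### 2.2 The graph algebra

Fix $g\ge1$. The algebra $\mathcal L=\mathcal L_{g,0}(H)$ is generated by the coefficients of matrices $\mathbf A_i,\mathbf B_i$ for $1\le i\le g$. Each of these matrices $U$ satisfies $(\varepsilon\otimes\mathrm{id})U=1$ and
$$U_{xy}=U_xR_{y,x}U_yR_{y,x}^{-1}.\tag{F}$$
For $U\in\{\mathbf A_i,\mathbf B_i\}$ and $U'\in\{\mathbf A_j,\mathbf B_j\}$ with $i<j$,
$$R_{x,y}U_xR_{x,y}^{-1}\ \text{ commutes with }\ U'_y.\tag{X}$$
For $(A,B)=(\mathbf A_i,\mathbf B_i)$,
$$R_{x,y}B_xR_{y,x}A_y=A_yR_{x,y}B_xR_{x,y}^{-1}.\tag{H}$$
Evaluating $H$ in its modules gives the presentation in [F1, §5.1.1].

The gauge action is the right module-algebra action determined by $U\cdot h=h'_0US(h'')_0$. Its invariants form the subalgebra $\mathcal L^{\rm inv}$.

### 2.3 The surface

Take a disc with a base point on its boundary and $2g$ holes in a row. Join the base point to the holes by disjoint arcs $\eta_j$. Let $\mu_j$ be the loop that follows $\eta_j$, circles hole $j$ and returns. Number the holes so that $\mu_1\cdots\mu_{2g}$ is the outer boundary.

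Glue the boundaries of holes $2i-1$ and $2i$ by a reflection matching the ends of the arcs. This gives the oriented genus $g$ surface $\Sigma$ with one boundary component. Its fundamental group $\pi$ is free on
$$a_i=\mu_{2i},\qquad b_i=\eta_{2i-1}\eta_{2i}^{-1},$$
and $\mu_{2i-1}=b_ia_i^{-1}b_i^{-1}$. These are the generators used in [F1].

For an interval $J=[m,n]\subset[1,2g]$, let $\gamma_J$ be the simple closed curve around the holes in $J$. It crosses $\eta_j$ once for $j\in J$ and misses the other arcs. The Dehn twist $\tau_J$ about it replaces $\eta_j$ by $(\mu_m\cdots\mu_n)^{-1}\eta_j$ for $j\in J$. The twist $\tau_{b_i}$ sends $a_i$ to $b_i^{-1}a_i$ and fixes the other free generators. The handedness agrees with [F1], whose curves $a_i,d_i,e_i$ correspond to
$$J=\{2i\},\qquad J=[2i-2,2i-1],\qquad J=[1,2i-1].$$

Let $\Gamma$ be the mapping class group of $\Sigma$ relative to its boundary, and $\bar\Gamma$ that of the closed surface. The twists $\tau_J,\tau_{b_i}$ include the Humphries generators, so they generate $\Gamma$ [FM, §4.4].

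Put $\tilde\pi=\langle z\rangle\times\pi$ with $z$ of infinite order, and set
$$\tilde\mu_{2i}=a_i,\qquad\tilde\mu_{2i-1}=z^2b_ia_i^{-1}b_i^{-1}.$$

**Lemma 1.** (a) *The group $\Gamma$ acts on $\tilde\pi$, fixing $z$, so that*
$$\tau_J(\tilde\mu_j)=c_j^{-1}\tilde\mu_jc_j,\qquad \tau_J(b_i)=c_{2i-1}^{-1}b_ic_{2i},\qquad \tau_{b_i}(a_i)=zb_i^{-1}a_i.\tag{5}$$
*Here $c_j=z^{-1}\tilde\mu_m\cdots\tilde\mu_n$ for $j\in J=[m,n]$, and $c_j=1$ otherwise. The twist $\tau_{b_i}$ fixes the other free generators.*

(b) *The kernel of the surjection $\Gamma\to\bar\Gamma$ is normally generated by $\tau_{[1,2g]}$ and $\tau_{[1,2g-1]}\tau_{\{2g\}}^{-1}$.*

*Proof.* (a) Choose a nowhere-zero vector field on $\Sigma$, and let $w$ be the associated winding number of immersed closed curves (compare [C]). For $f\in\Gamma$, the number $k_f(u)=w(f(u))-w(u)$ is the value on $u$ of the difference class of two vector fields. Hence $k_f\in\mathrm{Hom}(\pi,\mathbb Z)$. The formula $u\mapsto z^{k_f(u)}f(u)$ defines an action, since $k_{ff'}=k_f\circ f'+k_{f'}$.

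A twist about $\gamma$ splices copies of $\gamma^{\pm1}$ into a curve, and each copy adds $\pm w(\gamma)$ to the winding number. So each inserted $\gamma^{\pm1}$ acquires the factor $z^{\pm w(\gamma)}$.

Choose the sign of $w$ so that a small circle oriented like the $\mu_j$ has $w=-1$. The vector field can be changed by any class in $H^1(\Sigma;\mathbb Z)$, so we may arrange $w=-1$ on the simple curves $a_i$ and $b_i$. Then $w(\gamma_{\{2i-1\}})=1$, because this curve is $\gamma_{\{2i\}}$ reversed. Poincaré–Hopf gives
$$w(\gamma_J)+1=\sum_{j\in J}\bigl(w(\gamma_{\{j\}})+1\bigr).$$
Thus $z^{w(\gamma_J)}\mu_m\cdots\mu_n=z^{-1}\tilde\mu_m\cdots\tilde\mu_n$, and (5) follows.

(b) Capping $\Sigma$ with a once-marked disc gives a surjection whose kernel is generated by the boundary twist $\tau_{[1,2g]}$ [FM, Proposition 3.19]. Forgetting the marked point is an isomorphism for $g=1$. For $g\ge2$ it is a surjection whose kernel is generated by point pushes along nonseparating simple loops [FM, Theorem 4.6].

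By change of coordinates [FM, §1.3], these pushes are all conjugate up to inversion. Each is the quotient of the twists about the two sides of its loop [FM, Fact 4.7]. The curves $\gamma_{[1,2g-1]}$ and $\gamma_{\{2g\}}$ are the two sides of one such loop, since they bound a pair of pants with $\partial\Sigma$. ∎

On the Humphries generators, (5) is the list of formulas by which [F1, §5.3.2] defines its lifts. The element $z$ is called $v$ there.

### 2.4 Lyubashenko's operators

The space $K=H^*$ has two commuting slots,
$$(h_1\varphi)(t)=\varphi(th),\qquad (h_2\varphi)(t)=\varphi(S(h)t).$$
Note that $\theta_1=\theta_2$. With the action $h_{21}$, the space $K$ is Lyubashenko's coend. For a nonzero right integral $\lambda\in H^*$, his operators on $K$ are the invertible maps
$$\mathcal T=\theta_2,\qquad \mathcal S(\varphi)=\chi(\varphi)_2\,\lambda .$$

Let $V=K_g\otimes\cdots\otimes K_1$, where $K_i$ is a copy of $K$ whose slots $2,1$ are renamed $2i,2i-1$. **As a word, the interval $[m,n]$ means $n\cdots m$, in decreasing order.** The $H$-module structure of $V$ is $h_V=h_{[1,2g]}$, and $V^H$ is its space of invariants.

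Lyubashenko represents the twists about $a_i,d_i,e_i$ by the corresponding operators $\theta_J$. He represents $\tau_{b_i}$ by $\mathcal S^{-1}\mathcal T\mathcal S$ acting on $K_i$. For the closed surface he restricts these operators to $V^H$. See [L, §4.4], made explicit for Hopf algebras in [F1, §5.4.1].

### 2.5 The theorem

**Theorem.** *Let $H$ be a finite-dimensional factorizable ribbon Hopf algebra and let $g\ge1$.*

1. *There is an algebra isomorphism $\rho:\mathcal L\to\mathrm{End}(V)$ mapping $\mathcal L^{\rm inv}$ onto $\mathrm{End}_H(V)$. The assignment $a_i\mapsto\mathbf A_i$, $b_i\mapsto\mathbf B_i$, $z\mapsto v\otimes1$ defines a homomorphism $\mathrm{hol}:\tilde\pi\to(H\otimes\mathcal L)^\times$. The subspace $\mathrm{Inv}(V)$ on which the boundary holonomy $\mathrm{hol}(\tilde\mu_1\cdots\tilde\mu_{2g})$ acts as the identity equals $V^H$.*

2. *Each $f\in\Gamma$ has a unique lift $\tilde f\in\mathrm{Aut}(\mathcal L)$ with $(\mathrm{id}\otimes\tilde f)\circ\mathrm{hol}=\mathrm{hol}\circ f$. This lift is conjugation by an element $\hat f\in\mathcal L^{\rm inv}$, unique up to a scalar. The map $f\mapsto\rho(\hat f)$ is a projective representation of $\Gamma$ on $V$.*

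3. *Its restriction to $\mathrm{Inv}(V)$ is a projective representation of $\bar\Gamma$.*

4. *Up to scalars, $\rho(\hat\tau_J)=\theta_J$, and $\rho(\hat\tau_{b_i})$ is $\mathcal S^{-1}\mathcal T\mathcal S$ acting on $K_i$. Thus both representations are Lyubashenko's.*

5. *Let $\Phi:V\to(H^*)^{\otimes g}$ reverse the tensor factors and apply $\varphi\mapsto\varphi(R^2S(\,\cdot\,)R^1)$ to each. Then $\Phi$ intertwines $\rho$ with the representation of $\mathcal L$ used in [F1]. It therefore intertwines the resulting representations of $\Gamma$ and $\bar\Gamma$.*

## 3. One handle

Identify $H\otimes K$ with the space of linear maps $F:H\to H$, with slot $0$ acting on the values. Define $T\in H\otimes\mathrm{End}(K)$ by
$$(TF)(t)=S^{-1}(t'')F(t'),\qquad\text{so that}\qquad (T^{-1}F)(t)=t''F(t').$$
Then
$$T\,h_1=h_{10}\,T,\qquad T\,h_{02}=h_2\,T.\tag{6}$$
Indeed,
$$(h_1T^{-1}F)(t)=t''h''F(t'h')=(T^{-1}h_{10}F)(t),$$
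$$(h_{02}T^{-1}F)(t)=h'S(h'')t''F(S(h''')t')=(T^{-1}h_2F)(t).$$

Factorizability gives a second pair of commuting slots $\ell,r$ on $K$:
$$\chi(h_\ell\varphi)=h\,\chi(\varphi),\qquad\chi(h_r\varphi)=\chi(\varphi)S(h).$$

**Lemma 2.** *We have $h_{21}=h_{\ell r}$, $\ TR_{21,0}=M_{r,0}$, and $\ \mathcal S^{-1}\mathcal T\mathcal S=\theta_r$.*

*Proof.* Rule (3) for $Y=M$ says
$$S(h')M^1h''\otimes M^2=M^1\otimes h'M^2S(h'').$$
Applying $\varphi\otimes\mathrm{id}$ gives the first identity.

Let $\bar R$ be a second copy of $R$. By (1),
$$(\Delta\otimes\mathrm{id})M=M^1\otimes R^2\bar R^1\otimes R^1M^2\bar R^2.$$
Hence, for $h\in H$,
$$(\mathrm{id}\otimes\chi)\,T^{-1}(h\otimes\varphi)=R^2\bar R^1h\otimes R^1\chi(\varphi)\bar R^2 .$$
Since $R^{-1}=(\mathrm{id}\otimes S^{-1})R$, this says $T^{-1}=R_{\ell,0}R_{0,r}^{-1}$. The first identity gives $R_{21,0}=R_{\ell,0}R_{r,0}$. Therefore $TR_{21,0}=R_{0,r}R_{r,0}$.

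Finally, $\mathcal T\mathcal S\varphi=(\theta\chi(\varphi))_2\lambda=\mathcal S\theta_r\varphi$. ∎

## 4. Holonomies and twists

Let $T_i$ and $r_i$ be the copies of $T$ and $r$ on $K_i$. Define invertible matrices over $\mathrm{End}(V)$ by
$$N_p=R_{[1,p],0}=R_{p,0}\cdots R_{1,0},\qquad N_0=1,$$
$$X_j=N_{j-1}^{-1}R_{0,j}N_j,\qquad A_i=X_{2i},\qquad B_i=N_{2i-2}^{-1}T_iN_{2i}.$$
These formulas follow the loops. The matrix $N_p$ carries the letter $0$ past the first $p$ holes. Then $R_{0,j}$ brings it back around hole $j$, while $T_i$ brings it back through handle $i$.

By (2) and (6), $A_i$ and $B_i$ commute with $h_{[1,p]0}$ for every $p\ge2i$. For $J=[m,n]$, the product of the $X_j$ telescopes:
$$X_m\cdots X_n=N_{m-1}^{-1}R_{0,J}N_n=N_{m-1}^{-1}M_{J,0}N_{m-1}.\tag{7}$$

The next lemma is the main calculation. It should be compared with (5).

**Lemma 3.** *Let $J=[m,n]$. Put $C_j=\theta_0X_m\cdots X_n$ for $j\in J$, and $C_j=1$ otherwise. Then*
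$$\theta_JX_j\theta_J^{-1}=C_j^{-1}X_jC_j,\qquad\theta_JB_i\theta_J^{-1}=C_{2i-1}^{-1}B_iC_{2i}.$$

*Proof.* Put $\Theta_j=C_j\theta_J$. Let $J_j^-$ be the word $J$ with the letter $j$ replaced by $0j$. Let $J_j^+$ be the word $J$ with $j$ replaced by $j0$. Both words equal $J$ if $j\notin J$. We claim that
$$N_j\Theta_jN_j^{-1}=\theta_{J_j^-},\qquad N_{j-1}\Theta_jN_{j-1}^{-1}=\theta_{J_j^+}.$$

If $j\in J$, then (7) and (1) give $\Theta_j=N_{m-1}^{-1}\theta_{J0}N_{m-1}$. The claim follows from (2), because $N_pN_{m-1}^{-1}=R_{[m,p],0}$ moves $0$ to the left of the word $[m,p]$.

If $j\notin J$, then each of $[1,j]$ and $[1,j-1]$ either contains $J$ or is disjoint from it. Since $\theta$ is central, $\theta_J$ commutes with $N_j$ and $N_{j-1}$. This proves the claim.

Now (2) and (6) give
$$R_{0,j}\,\theta_{J_j^-}=\theta_{J_j^+}R_{0,j},\qquad T_i\,\theta_{J_{2i}^-}=\theta_{J_{2i-1}^+}T_i .$$
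For the second identity, (6) says that $T_i$ removes a $0$ standing before the letter $2i$ and inserts a $0$ after the letter $2i-1$. It commutes with all the other letters.

Therefore $X_j\Theta_j=\Theta_jX_j$ and $B_i\Theta_{2i}=\Theta_{2i-1}B_i$. These are the asserted formulas. ∎

Apply Lemma 3 to $J=\{2i\}$ and to $J=\{2i-1\}$. Since $\theta_{2i}=\theta_{2i-1}$, we get
$$\theta_{2i}B_i\theta_{2i}^{-1}=B_i\theta_0A_i=(\theta_0X_{2i-1})^{-1}B_i .\tag{8}$$
In particular,
$$X_{2i-1}=v_0^2\,B_iA_i^{-1}B_i^{-1}.\tag{9}$$

**Lemma 4.** *Each $A_i$ equals $M_{s,0}$ for a slot $s$ on $V$ with $\theta_s=\theta_{2i}$. Each $B_i$ equals $M_{s,0}$ for a slot $s$ with $\theta_s=\theta_{r_i}$. The matrices $A_i,B_i$ satisfy the defining relations of $\mathcal L$.*

*Proof.* By the definitions and Lemma 2, each of these matrices has the form $R_{E,0}^{-1}M_{q,0}R_{E,0}$. Here $(q,E)=(2i,[1,2i-1])$ for $A_i$, and $(q,E)=(r_i,[1,2i-2])$ for $B_i$. By (4), this equals $R_{E,q}M_{q,0}R_{E,q}^{-1}$. So it is $M_{s,0}$ for the slot $h_s=R_{E,q}h_qR_{E,q}^{-1}$. Centrality of $\theta$ gives $\theta_s=\theta_q$.

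*Relation (F).* For $U=M_{s,0}$ we have $(\varepsilon\otimes\mathrm{id})U=1$. By (1) and (4),
$$U_{xy}=R_{x,s}R_{y,s}R_{s,y}R_{s,x}=U_xR_{s,x}^{-1}U_yR_{s,x}=U_xR_{y,x}U_yR_{y,x}^{-1}.$$

*Relation (X).* Let $P=[1,2j-2]$. Since $U_x$ commutes with all $h_{Px}$, rule (4) gives
$$R_{x,y}U_xR_{x,y}^{-1}=R_{P,y}^{-1}U_xR_{P,y}.$$
By definition, $U'_y=R_{P,y}^{-1}YR_{P,y}$, where $Y$ acts only on $K_j$ and the factor $y$. The operators $U_x$ and $Y$ act on different tensor factors, so they commute.

*Relation (H).* Drop the index $i$. By (8), $B\theta_0A$ is conjugate to $B$ by an operator on $V$, so it satisfies (F):
$$B_{xy}\theta_{xy}A_{xy}=\theta_x\theta_y\,B_xA_xR_{y,x}B_yA_yR_{y,x}^{-1}.$$
By (1) and by (F) for $A$ and $B$, the left-hand side is
$$\theta_x\theta_y\,B_xR_{y,x}B_yR_{x,y}A_xR_{y,x}A_yR_{y,x}^{-1}.$$
Cancelling gives $R_{y,x}B_yR_{x,y}A_xR_{y,x}=A_xR_{y,x}B_y$. This is (H) with $x$ and $y$ exchanged. ∎

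**Lemma 5.** *The operator $\theta_{r_i}$ is $H$-linear on $V$ and satisfies*
$$\theta_{r_i}A_i\theta_{r_i}^{-1}=v_0B_i^{-1}A_i.$$
*It commutes with every $B_j$, and with $A_j$ for $j\ne i$.*

*Proof.* By Lemma 2, $\theta_r$ commutes with $h_{21}=h_{\ell r}$. So $\theta_{r_i}$ commutes with $h_{[1,p]}$, and hence with $N_p$, for all $p\ge2i$. This gives $H$-linearity, and commutation with $A_j,B_j$ for $j>i$. For $j<i$, these matrices do not involve $K_i$.

Write $B=B_i=M_{s,0}$ as in Lemma 4, and $A=A_i$. Then $\theta_{r_i}=\theta_s$ commutes with $B$. By (1) and (4),
$$R_{x,y}B_xR_{y,x}=M_{sy,x},\qquad R_{x,y}B_xR_{x,y}^{-1}=R_{s,y}^{-1}M_{s,x}R_{s,y}.$$
So (H) reads
$$M_{sy,x}A_y=A_yR_{s,y}^{-1}M_{s,x}R_{s,y}.$$
By factorizability there is $\omega\in H^*$ with $M^1\omega(M^2)=\theta$. Applying $\omega$ to the factor $x$ gives $\theta_{sy}A_y=A_y\theta_s$. By (1), this is $\theta_0B\theta_sA=A\theta_s$, as required. ∎

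## 5. Proof of the theorem

### Part 1

Lemma 4 gives a homomorphism $\rho:\mathcal L\to\mathrm{End}(V)$ sending $\mathbf A_i,\mathbf B_i$ to $A_i,B_i$.

*Surjectivity.* Let $\mathcal A$ be the image of $\rho$. The finite-dimensional algebra $H\otimes\mathcal A$ is closed under taking inverses, so it contains every $X_j$ by (9).

Suppose it contains $N_{j-1}$. Then it contains $M_{j,0}=N_{j-1}X_jN_{j-1}^{-1}$. Factorizability gives $h_j\in\mathcal A$ for all $h$, and hence $N_j\in H\otimes\mathcal A$. By induction, $\mathcal A$ contains every $h_j$. It therefore also contains the coefficients of every $T_i^{-1}$.

On $K$, the coefficients of $T^{-1}$ are the operators $(m_\psi\varphi)(t)=\varphi(t')\psi(t'')$ with $\psi\in H^*$. For dual bases $(e_k)$ and $(e^k)$, the operator $\Pi=\sum_k m_{e^k}S(e_k)_1$ satisfies
$$(\Pi\varphi)(t)=\varphi(t'S(t''))=\varphi(1)\varepsilon(t).$$
So $m_\psi\Pi h_1$ is the map $\varphi\mapsto\varphi(h)\psi$. These maps span $\mathrm{End}(K)$. Hence $\mathcal A=\mathrm{End}(V)$.

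*Injectivity.* Write $[Y]$ for the span of the coefficients of an element $Y$ of $H\otimes\mathcal L$ or $H\otimes H\otimes\mathcal L$.

The algebra $H^{\rm op}\otimes H$ acts on $H\otimes H\otimes\mathcal L$ by $(h\otimes k)\cdot Y=k_yYh_x$. This action does not enlarge $[Y]$, and an element $Z$ sends $U_xU'_y$ to $U_xZU'_y$. The elements
$$R_{x,y}^{-1}=(S\otimes\mathrm{id})R_{x,y},\qquad R_{y,x}=(S\otimes\mathrm{id})R_{y,x}^{-1}$$
are invertible in $H^{\rm op}\otimes H$, because $S\otimes\mathrm{id}:H\otimes H\to H^{\rm op}\otimes H$ is an algebra isomorphism. For these two choices of $Z$ we therefore have $[U_xZU'_y]=[U][U']$.

Consequently (F), (X) and (H) give, respectively,
$$[U][U]\subset[U],\qquad[U][U']\subset[U'][U]\quad(i<j),\qquad[\mathbf B_i][\mathbf A_i]\subset[\mathbf A_i][\mathbf B_i].$$
Each $[U]$ contains $1$, so reordering products gives
$$\mathcal L=[\mathbf A_g][\mathbf B_g]\cdots[\mathbf A_1][\mathbf B_1].$$
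Thus $\dim\mathcal L\le(\dim H)^{2g}=\dim\mathrm{End}(V)$, and $\rho$ is bijective. From now on we identify $\mathcal L$ with $\mathrm{End}(V)$.

*Invariants.* The matrices $A_i,B_i$ commute with $h_{V0}$. By (3), the gauge action agrees on generators with the module-algebra action $Y\mapsto S(h')_VYh''_V$, so the two actions coincide. The invariants of the latter are $\mathrm{End}_H(V)$.

The matrices $A_i,B_i$ are invertible, so $\mathrm{hol}$ is defined. By (9), $\mathrm{hol}(\tilde\mu_j)=X_j$ for every $j$. By (7), the boundary holonomy is $M_{V,0}$. It acts as the identity on $\xi\in V$ exactly when
$$M^2\otimes M^1_V\xi=M^2\otimes\varepsilon(M^1)\xi.$$
Since $M$ is nondegenerate, this means $\xi\in V^H$.

### Parts 2 and 4

Say that an invertible operator $G$ on $V$ *implements* $f\in\Gamma$ if
$$G\,\mathrm{hol}(u)\,G^{-1}=\mathrm{hol}(f(u))\qquad\text{for all }u\in\tilde\pi .$$
It suffices to check this on generators of $\tilde\pi$.

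Since $\mathrm{hol}(c_j)=C_j$, Lemma 3 says that $\theta_J$ implements $\tau_J$. It is $H$-linear because $\theta$ is central. Lemma 5 says that the $H$-linear operator $\theta_{r_i}$ implements $\tau_{b_i}$.

Products and inverses of implementing operators implement the corresponding products and inverses. Since these twists generate $\Gamma$, every $f$ is implemented by an $H$-linear operator $\hat f$.

If two operators implement $f$, their quotient commutes with the coefficients of all $A_i,B_i$. By Part 1 it is a scalar. Hence $\widehat{ff'}$ is proportional to $\hat f\,\widehat{f'}$. Conjugation by $\hat f$ is the required lift $\tilde f$, which is unique because it is prescribed on generators. This proves Part 2.

Part 4 follows, since $\theta_r=\mathcal S^{-1}\mathcal T\mathcal S$ by Lemma 2.

### Part 3

The operators $\hat f$ are $H$-linear, so they preserve $V^H$. Let $\xi\in V^H$ and $P=[1,2g-1]$. Then $\theta_{[1,2g]}\xi=\varepsilon(\theta)\xi=\xi$. Also,
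$$h_P\,\xi=S(h')_{2g}\,h''_V\,\xi=S(h)_{2g}\,\xi ,$$
so $\theta_P\xi=\theta_{2g}\xi$. Both normal generators in Lemma 1(b) therefore act trivially on $V^H$.

### Part 5

A matrix algebra has only one module of dimension $\dim V$ up to isomorphism, so equivalence with the representations of [F1] is already proved. It remains to identify the intertwiner.

The representation in [F1, §§4.2.2 and 5.1.2] is built from three operations on each copy of $H^*$:
$$\varphi\mapsto\varphi(\,\cdot\,h),\qquad\varphi\mapsto\varphi(S^{-1}(h)\,\cdot\,),\qquad F\mapsto\bigl(t\mapsto t'F(t'')\bigr).$$
Let $\Psi:V\to(H^*)^{\otimes g}$ reverse the factors and apply $\varphi\mapsto\varphi\circ S$ to each. Pulled back by $\Psi$, these three operations on the $i$-th copy are $h_{2i}$, $h_{2i-1}$ and $T_i$. The defining formulas of that representation become
$$\mathbf A_i\mapsto R_{Q,0}^{-1}\,M_{2i,0}\,R_{Q,0},\qquad \mathbf B_i\mapsto R_{Q,0}^{-1}\,R_{0,2i}T_iR_{2i,0}\,R_{Q,0}.$$
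Here $Q$ is the word $[1,2i-2]$ with the two letters of each handle exchanged.

Conjugate these formulas by $D=\prod_jR_{2j-1,2j}$. By (2), $R_{Q,0}$ becomes $N_{2i-2}$. Within one handle, (4) gives
$$R_{1,2}M_{2,0}R_{1,2}^{-1}=R_{1,0}^{-1}M_{2,0}R_{1,0}.$$
Rules (1), (6) and (2) give
$$R_{1,2}R_{0,2}TR_{2,0}=R_{10,2}TR_{2,0}=TR_{1,02}R_{2,0}=TR_{2,0}R_{1,20}=TR_{21,0}R_{1,2}.$$
So the conjugated matrices are exactly $A_i$ and $B_i$, and $\Psi D^{-1}$ is an intertwiner. Finally, $R_{1,2}^{-1}\varphi=\varphi(R^2\,\cdot\,R^1)$, so $\Psi D^{-1}=\Phi$. ∎
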